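\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{{\mathbb Z}_2\times{\mathbb Z}_2}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{$\ZZ$-graded Lie Symmetries of the L\'evy-Leblond Equations with Potentials, in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free L\'evy-Leblond equation in $d\le 3$ space dimensions is known to have a finite $\ZZ$-graded Lie superalgebra of symmetries. This symmetry was reported to disappear in a harmonic potential.

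We show that it exists in every dimension for every quadratic potential, the harmonic one included, and is realized by operators of order at most two. For minimal spinors we find its largest finite extension. We also prove a converse, with no bound on the order of the operators: real polynomial potentials admit the graded symmetry only if the Hamiltonian is quadratic. The converse covers all prepotentials, all electrostatic potentials, and all combinations with a magnetic field in which the electrostatic potential is bounded below.

For non-polynomial potentials the converse fails in every dimension. In $1+1$ dimensions we prove that a smooth prepotential admits the graded symmetry, with the generator $H$ acting as time translation, exactly when it solves an equation of the Painlev\'e II hierarchy.
\end{abstract}

\section{Introduction}

This paper is concerned with the following question: which L\'evy-Leblond equations have a $\ZZ$-graded symmetry?

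The L\'evy-Leblond equation (LLE) \cite{ll} is a first-order spinor equation whose square is the Schr\"odinger or the heat equation. Aizawa, Kuznetsova, Tanaka and Toppan \cite{aktt} discovered that the free LLE in $d=1,2$ space dimensions is invariant under a finite-dimensional color Lie superalgebra in the sense of Rittenberg and Wyler \cite{rw}. Its generators are differential operators of order at most two. They treated $d=3$ in \cite{aktt2} and announced the free case for general $d$. For the harmonic potential they concluded that the Schr\"odinger algebra has no ${\mathbb Z}_2$- or $\ZZ$-graded extension.

Several works have since returned to the subject. Aizawa and Segar \cite{as} constructed graded versions of the ${\cal N}=2$ super Schr\"odinger algebras. Palla \cite{palla} found an ${\cal N}=2$ supersymmetry on the solutions of the free planar LLE. Ryan \cite{ryan} showed that ladder operators of a time-independent harmonic LLE with $d=1$ generate a color superalgebra, which he used to compute the spectrum. Miranda, de Freitas and Toppan \cite{mft} classified the L\'evy-Leblond spinors and associated an $osp(1|2)$ with the inverse-square potential. We know of no earlier classification of the potentials which admit the graded symmetry.

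We denote by $\cG_{d,d}$ the $d$-dimensional version of the algebra of \cite{aktt}. Our results are these.

{\em i}) For every $d$ and all quadratic potentials, $\cG_{d,d}$ is faithfully realized by operators of order at most two which satisfy the symmetry conditions of \cite{aktt}. The super Schr\"odinger algebra is realized as well (Theorem \ref{t:ex}). This reverses the conclusion of \cite{aktt} on the harmonic potential.

{\em ii}) For minimal spinors there is a unique largest finite graded extension of this symmetry on the space of solutions, and we give it explicitly (Theorem \ref{t:max}).

{\em iii}) Among real polynomial potentials, only the quadratic ones have the graded symmetry, whatever the order of the operators (Theorem \ref{t:poly}). This is our main result. It needs no further hypothesis for the couplings of \cite{aktt} and of \cite{ryan}. For general combinations of couplings we assume the electrostatic potential bounded below.

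{\em iv}) Polynomiality cannot be dropped, in any dimension. For the $(1+1)$-dimensional operator of \cite{aktt} with an arbitrary smooth prepotential $f$, the symmetry exists with $H=\partial_t$ if and only if $f$ solves an equation of the Painlev\'e II hierarchy (Theorem \ref{t:pain}).

Some ingredients have a long history. The point symmetries of Schr\"odinger equations with potentials go back to Niederer and Boyer \cite{nb}. Higher-order symmetries were listed for particular potentials, including the supersymmetric oscillator, in \cite{nof}, and their time dependence was studied in \cite{ser}. The treatment of Heisenberg generators as odd elements comes from \cite{wig,top}. Our use of weighted filtrations and of ad-finite elements follows Dixmier's study of the first Weyl algebra \cite{dix}. Painlev\'e potentials with higher-order symmetries are known for the scalar Schr\"odinger equation \cite{fn,dz,msw}. The case $\nu=0$ of the relation (\ref{wigner}) below is the string equation of unitary matrix models \cite{abs}.

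Section {\bf 2} fixes the class of equations, and Section {\bf 3} reduces their symmetries to those of a matrix Schr\"odinger operator. Results {\em i})--{\em iv}) are proved in Sections {\bf 4}--{\bf 7}, in that order. The Conclusions list the cases left open. Appendix {\bf A} describes the color superalgebras. Appendix {\bf B} proves a lemma on classical trajectories which is needed in Section {\bf 6}.

\section{On L\'evy-Leblond operators with potentials}

We work over $\C$. Let $\sigma_1,\dots,\sigma_d,\rho_1,\dots,\rho_r$ ($r\ge0$) be mutually anticommuting Hermitian $n\times n$ matrices of square $1$. The potentials are smooth functions of $x$: a vector potential $a_j$ with field $B_{ij}=\partial_ia_j-\partial_ja_i$, prepotentials $f_b$, and an electrostatic potential $V$. We set
\begin{equation}\label{omega}
\Omega=\mat{\cD}{\partial_t-V}{1}{-\cD},\qquad
\cD=\sum_j\sigma_j(\partial_j-\ii a_j)+\ii\sum_b\rho_bf_b .
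\end{equation}
In terms of $\gamma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\gamma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\gamma_j=\diag(\sigma_j,-\sigma_j)$, the free operator is $\gamma_+\partial_t+\gamma_-+\sum_j\gamma_j\partial_j$.

A coefficient $\lambda\neq0$ in front of $\gamma_-$ is removed by conjugating with $\diag(\lambda,1)$ and using $t/\lambda$ as time. So $t$ is real for the heat equation and imaginary for the Schr\"odinger equation, and both are treated at once. Operators are defined on the product of a time interval and a connected open subset of $\R^d$.

The $4\times4$ operator with a prepotential in \cite{aktt}, multiplied by $\ii$ and written in a suitable constant basis, is the case
\begin{equation}\label{oned}
d=1,\qquad n=2,\qquad V=0,\qquad \cD=\mat{0}{\partial_x-f}{\partial_x+f}{0}.
\end{equation}
In this case we write $\kappa=\diag(1,-1)$. The coupling studied in \cite{ryan} is $a=f=0$.

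The Hamiltonian associated with (\ref{omega}) is
\begin{equation}\label{ham}
h=V-\cD^2=-\sum_j(\partial_j-\ii a_j)^2+W+M,
\end{equation}
where
\[
W=V+\sum_bf_b^2,\qquad M=\ii\sum_{i<j}\sigma_i\sigma_jB_{ij}-\ii\sum_{j,b}\sigma_j\rho_b\,\partial_jf_b .
\]
We call the potentials {\em quadratic} if $B$ and all $\nabla f_b$ are constant and $V$ is a polynomial of degree at most $2$.

Put $L=\partial_t-h$. The usual elimination of half of the spinor components can be written as a similarity transformation, which is checked by multiplying out:
\begin{equation}\label{sim}
\Omega=U\widehat\Omega U^{-1},\qquad \widehat\Omega=\mat{0}{L}{1}{0},\qquad U^{\pm1}=\mat{1}{\pm\cD}{0}{1}.
\end{equation}

\section{On symmetry operators and their reduction}

A matrix differential operator $Z$ with smooth coefficients is a {\em symmetry operator} if $\Omega Z=Z'\Omega$ for some differential operator $Z'$. It is {\em null} if $Z=Z''\Omega$. Null operators vanish on solutions and form an ideal in the algebra of symmetry operators. We call $Z$ {\em strict} if
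\[
[Z,\Omega]=\Phi\,\Omega\qquad\text{or}\qquad\{Z,\Omega\}=\Phi\,\Omega
\]
for a matrix-valued function $\Phi$. This is the narrower notion used in \cite{aktt}. The realizations that we construct are strict, and our non-existence results hold for all symmetry operators.

Let $\cS$ be the algebra of $n\times n$ differential operators $A(t,x,\partial_x)$, free of $\partial_t$, which commute with $L$. Equivalently, $\partial_tA=[h,A]$. For $A\in\cS$ define two lifts,
\begin{equation}\label{lift}
A^\pm=U\,\diag(\pm A,A)\,U^{-1}=\mat{\pm A}{\cD A\mp A\cD}{0}{A}.
\end{equation}
By (\ref{sim}), $A^+$ commutes and $A^-$ anticommutes with $\Omega$. Moreover $A_1^{\epsilon}A_2^{\eta}=(A_1A_2)^{\epsilon\eta}$.

\begin{lemma}\label{l:red}
The map $A\mapsto A^+$ is an isomorphism of $\cS$ onto the algebra of symmetry operators modulo null operators. The difference $A^+-A^-$ is null.
\end{lemma}

\begin{proof}
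By (\ref{sim}) we may work with $\widehat\Omega$. Its left multiples are the block matrices with arbitrary first column whose second column consists of left multiples of $L$. Since $L$ is monic in $\partial_t$, every class modulo these has a unique representative $\widehat Z=\left(\begin{smallmatrix}0&A'\\0&A\end{smallmatrix}\right)$ with $A,A'$ free of $\partial_t$. The product $\widehat\Omega\widehat Z=\left(\begin{smallmatrix}0&AL+[L,A]\\0&A'\end{smallmatrix}\right)$ is a left multiple of $\widehat\Omega$ exactly when $A'=0$ and $[L,A]=0$.
\end{proof}

For any potentials there is also an $osp(1|2)$ of null operators. For $u\in\langle1,t\rangle$ and $w\in\langle1,t,t^2\rangle$ put
\[
G_u=U\mat{0}{uL}{-u}{0}U^{-1}=u\mat{-\cD}{L+\cD^2}{-1}{\cD},\qquad
T_w=U\mat{wL+\frac12w'}{0}{0}{wL}U^{-1}.
\]
These have order two; for $T_w$ note that $[\cD,L]=-[\cD,V]$. From $[L,u]=u'$ we get
\begin{gather}
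\{G_u,G_v\}=-2T_{uv},\qquad[T_w,G_u]=G_{wu'-\frac12w'u},\qquad[T_w,T_z]=T_{wz'-w'z},\label{null}\\
\{G_u,\Omega\}=-u'\gamma_+\Omega,\qquad[T_w,\Omega]=-\tfrac12w'\,\Omega,\label{nullstrict}\\
[G_u,A^+]=\{G_u,A^-\}=[T_w,A^\pm]=0\qquad(A\in\cS).\label{nullcomm}
\end{gather}

We now introduce the graded algebras. Let $p_\mu$, with $\mu=\pm1,\dots,\pm d$, generate the Weyl algebra $\cW_d$, the only non-zero commutators being $[p_{+j},p_{-j}]=-\frac12$. Let $\theta_1,\dots,\theta_N$ commute with them and satisfy $\{\theta_a,\theta_b\}=2\delta_{ab}$. The color superalgebra $\g_{N,d}$ (see Appendix {\bf A}) has the sectors
\begin{equation}\label{sectors}
\g_{00}=\langle\{p_\mu,p_\nu\},\,[\theta_a,\theta_b]\rangle,\quad
\g_{01}=\langle p_\mu\rangle,\quad
\g_{10}=\langle\theta_ap_\mu\rangle,\quad
\g_{11}=\langle\theta_a\rangle .
\end{equation}
We set $\cG_{N,d}=\g_{N,d}\oplus osp(1|2)$. The second summand has the relations (\ref{null}), with $G_u$ in degree $10$ and $T_w$ in degree $00$.

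We say that $\Omega$ {\em has the graded symmetry} if $\cG_{d,d}$ is represented by symmetry operators of any order, with the brackets holding modulo null operators, in such a way that no power of the image of $p_{+1}$ is null. For the free equation this image is $\partial_1$. The last condition discards null realizations and finite-dimensional representations acting on copies of the equation, which exist for all potentials.

\begin{lemma}\label{l:lift}
Let $\varphi$ be a representation of $\g_{N,d}$ in $\cS$. Send $y$ to $\varphi(y)^+$ for $y\in\g_{00}\oplus\g_{01}$ and to $\varphi(y)^-$ for $y\in\g_{10}\oplus\g_{11}$. Together with $G_u$ and $T_w$ this represents $\cG_{N,d}$ by strict symmetry operators, and the brackets hold exactly. The representation is faithful if $\varphi$ is injective on each of these two subspaces.
\end{lemma}

\begin{proof}
The sign attached to the degree $(\alpha_1,\alpha_2)$ is the character $(-1)^{\alpha_1}$, so the lifts preserve the brackets. The remaining brackets and strictness follow from (\ref{null})--(\ref{nullcomm}). After conjugation by $U^{-1}$, a non-zero combination of the $G_u$ and $T_w$ contains $\partial_t$, while $A_1^++A_2^-$ becomes $\diag(A_1-A_2,A_1+A_2)$. This gives faithfulness.
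\end{proof}

\begin{lemma}\label{l:poly}
Suppose that the potentials are polynomials, and fix $t_0$. Then $A\mapsto A(t_0)$ embeds $\cS$ in the algebra $\Mat_n(\cW_d)$ of operators with polynomial coefficients. Each $A(t_0)$ lies in a finite-dimensional subspace invariant under ${\rm ad}\,h$.
\end{lemma}

\begin{proof}
Let $A_l(t,x,\xi)$ be the part of the symbol of $A$ of degree $l$ in $\xi$. The terms of orders one and two in $h$ are scalar. So the terms of degree $l+1$ in $\partial_tA=[h,A]$ express $\xi\cdot\partial_xA_l$ through derivatives of the $A_{l'}$ with $l'>l$, with polynomial coefficients. By descending induction on $l$ we may assume that $\xi\cdot\partial_xA_l$ is polynomial in $x$, of degree bounded uniformly in $t$.

Every $x$-derivative $u$ of $A_l$ of some fixed high order then satisfies $\xi\cdot\partial_xu=0$. Hence $u(x,x-y)=u(y,x-y)$ for $x,y$ in a ball. This function is polynomial of degree at most $l$ in $x$ and in $y$ separately, so it is a polynomial of degree at most $2l$. Thus $A_l$ is polynomial of bounded degree, which completes the induction.

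The values $A(t)$ therefore span a finite-dimensional space. It contains $\partial_tA=[h,A]$, so it is invariant under ${\rm ad}\,h$, and $A(t)=e^{(t-t_0){\rm ad}\,h}A(t_0)$.
\end{proof}

\section{The graded symmetry of the equations with quadratic potentials}

\begin{theorem}\label{t:ex}
Let $d\geq1$ and let the potentials be quadratic. Then $\cS\cong\Mat_n(\cW_d)$. Any $N$ anticommuting $n\times n$ matrices of square $1$ give a faithful realization of $\cG_{N,d}$ by strict symmetry operators of order at most two. In particular $\Omega$ has the graded symmetry. The ${\cal N}=1$ super Schr\"odinger algebra is also realized by such operators.
\end{theorem}

\begin{proof}
After a gauge transformation the $a_j$ are linear. Then $h$ is a scalar operator of degree two in $(x,\partial_x)$ plus a constant matrix, and ${\rm ad}\,h$ does not raise the total degree in $(x,\partial_x)$. So $A\mapsto A(t)=e^{t\,{\rm ad}\,h}A$ is an injective homomorphism $\Mat_n(\cW_d)\to\cS$. It is onto by Lemma \ref{l:poly}.

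Let $p_{+j}=\partial_j(t)$ and $p_{-j}=-\frac12x_j(t)$, and let the $\theta_a$ be the images of the given matrices. The $p_\mu$ are scalar operators of order at most one, and the $\theta_a$ are matrices depending only on $t$. They satisfy the relations preceding (\ref{sectors}), and $p_{+1}$ is not nilpotent. A product of two or four distinct $\theta$'s is traceless. Hence the $\theta_a$ are linearly independent, and so are the $\theta_a\theta_b$ with $a<b$. Lemma \ref{l:lift} now gives a faithful strict realization. By (\ref{lift}) all orders are at most two; for $A=\{p_\mu,p_\nu\}$ we use that $A$ is scalar, so $[\cD,A]$ has order at most two.

For the last statement take $\theta_j=\sigma_j(t)$, write $\theta\cdot p_\pm=\sum_j\theta_jp_{\pm j}$, and put
\begin{equation}\label{gens}
\begin{gathered}
P_{\pm j}=p_{\pm j}^+,\qquad X_j=\tfrac12\theta_j^-,\qquad Q_+=G_1-(\theta\cdot p_+)^-,\qquad Q_-=G_t-(\theta\cdot p_-)^-,\\
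H=-Q_+^2,\qquad K=Q_-^2,\qquad D=\tfrac12\{Q_+,Q_-\},\\
J_{ij}=\big(2p_{-j}p_{+i}-2p_{-i}p_{+j}+\tfrac12\theta_i\theta_j\big)^+\quad(i<j).
\end{gathered}
\end{equation}
Equations (\ref{null}) and (\ref{nullcomm}) give $[H,Q_-]=Q_+$ and $[K,Q_+]=Q_-$. So $Q_\pm$ generate $osp(1|2)$, with $[D,H]=H$. They also give
\[
[P_{\pm j},Q_\mp]=\pm X_j,\quad[P_{\pm j},Q_\pm]=0,\quad\{X_j,Q_\pm\}=-P_{\pm j},\quad\{X_i,X_j\}=\tfrac12\delta_{ij}.
\]
The $P$'s close a Heisenberg algebra and commute with the $X$'s. The $J_{ij}$ commute with $Q_\pm$ and rotate the $P$'s and $X$'s. These are the relations of the super Schr\"odinger algebra.
\end{proof}

For the free equation $p_{+j}=\partial_j$ and $p_{-j}=t\partial_j-\frac12x_j$, and (\ref{gens}) becomes
\begin{gather*}
P_{+j}=\partial_j,\qquad P_{-j}=t\partial_j-\tfrac12x_j+\tfrac12\gamma_+\gamma_j,\qquad X_j=\gamma_+\partial_j-\tfrac12\gamma_j,\\
Q_+=\gamma_+\partial_t-\gamma_-,\qquad Q_-=\gamma_+\big(t\partial_t+x\cdot\partial+\tfrac d2\big)-\tfrac12x\cdot\gamma-t\gamma_- .
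\end{gather*}
For $d=1,2$ these are the operators of \cite{aktt} at $\lambda=1$. They generate $\cG_{d,d}$, which is therefore the algebra found there.

The harmonic equation of \cite{aktt} is (\ref{oned}) with $f=x$. There $L=\partial_t+\partial_x^2-x^2+\kappa$, and a convenient choice is
\[
p_+=e^{2t}(\partial_x-x),\qquad p_-=-\tfrac14e^{-2t}(\partial_x+x),\qquad\theta=\kappa .
\]
All $13$ generators are then obtained from (\ref{gens}) by taking brackets. The negative conclusion of \cite{aktt} rests on a search for first-order square roots of one fixed first-order operator $H$. That search does not detect our $Q_\pm$, which are of second order. Second-order operators are already needed for the graded symmetry of the free equation.

\section{The largest finite graded symmetry}

We keep quadratic potentials and take minimal spinors, $n=2^{\lfloor d/2\rfloor}$. Put $N=2\lfloor d/2\rfloor+1$. For even $d$, let $\theta_{d+1}$ be a multiple of $\theta_1\cdots\theta_d$ with square $1$. We use three standard facts. A matrix commuting with $\theta_1,\dots,\theta_d$ is scalar. A matrix anticommuting with them is zero for odd $d$ and a multiple of $\theta_{d+1}$ for even $d$. The even monomials in $\theta_1,\dots,\theta_N$ form a basis of $\Mat_n$, and so do the odd ones.

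By Lemma \ref{l:red}, a color superalgebra of symmetry operators acts on solutions through four subspaces ${\mathfrak f}_\alpha\subset\cS$ closed under the color bracket. We allow these subspaces to overlap.

\begin{theorem}\label{t:max}
Suppose that the ${\mathfrak f}_\alpha$ are finite-dimensional and contain the corresponding sectors of $\g_{d,d}$. Then, with $\g=\g_{N,d}$,
\begin{equation}\label{max}
{\mathfrak f}_{00}\subset\g_{00}+\langle1,p_\mu\rangle,\quad
{\mathfrak f}_{01}\subset\g_{01}+\langle1\rangle,\quad
{\mathfrak f}_{10}\subset\g_{10}+\langle\theta_a\rangle,\quad
{\mathfrak f}_{11}\subset\g_{11}.
\end{equation}
The right-hand sides are themselves closed under the color bracket.
\end{theorem}

\begin{proof}
Under $sp(2d)=\langle\{p_\mu,p_\nu\}\rangle$ we have $\cW_d=\bigoplus_mS^m$, where $S^m$ is spanned by the symmetrized monomials of degree $m$. These modules are irreducible and pairwise inequivalent. Hence ${\mathfrak f}_\alpha=\bigoplus_mM_{\alpha,m}\otimes S^m$ for subspaces $M_{\alpha,m}\subset\Mat_n$. Write ${\mathfrak a}_m=M_{01,m}$ and ${\mathfrak b}_m=M_{10,m}$.

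The anticommutators $\{p_\mu,S^m\}$ span $S^{m+1}$, and the commutators $[p_\mu,S^{m+1}]$ span $S^m$. Brackets with $p_\mu\in{\mathfrak f}_{01}$ therefore give
\[
M_{00,m+1}={\mathfrak a}_m,\qquad M_{11,m}={\mathfrak b}_{m+1}.
\]
Brackets with $\theta_j\in{\mathfrak f}_{11}$, $j\le d$, then give
\begin{equation}\label{incl}
[\theta_j,{\mathfrak a}_m]\subset{\mathfrak b}_{m+2},\qquad\{\theta_j,{\mathfrak b}_m\}\subset{\mathfrak a}_m,\qquad[\theta_j,M_{00,0}]\subset{\mathfrak b}_1 .
\end{equation}
If $m\ge1$ and $C$ lies in ${\mathfrak a}_m$ or ${\mathfrak b}_m$, the bracket of $Cp_{+1}^m$ with itself shows that $C^2\in{\mathfrak a}_{2m-1}$.

Let $m$ be maximal with ${\mathfrak a}_m+{\mathfrak b}_m\ne0$, and suppose $m\ge2$. Since $2m-1>m$, every element of ${\mathfrak a}_m$ or ${\mathfrak b}_m$ has square zero. By (\ref{incl}), ${\mathfrak a}_m$ consists of scalars, so it vanishes. Then ${\mathfrak b}_m$ anticommutes with the $\theta_j$, so it vanishes too. This contradiction shows that ${\mathfrak a}_m={\mathfrak b}_m=0$ for all $m\geq2$.

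By (\ref{incl}), ${\mathfrak a}_0$ and ${\mathfrak a}_1$ now consist of scalars. If $C\in{\mathfrak b}_0+{\mathfrak b}_1$, then $\{\theta_j,C\}=2c_j$ is scalar and $C-\sum c_j\theta_j$ anticommutes with the $\theta_j$. So $C\in\langle\theta_1,\dots,\theta_N\rangle$.

Finally, expand $C\in M_{00,0}$ in even monomials $\theta_I$. We have $[\theta_j,\theta_I]=\pm2\theta_{I\setminus j}$ for $j\in I$ and $[\theta_j,\theta_I]=0$ otherwise. The last inclusion in (\ref{incl}) thus excludes $|I|\geq4$. This proves (\ref{max}). Closure is checked in Appendix {\bf A}.
\end{proof}

The added generators in (\ref{max}) form a Heisenberg-type ideal. Up to this ideal the known algebra is maximal for odd $d$, while for even $d$ it extends to $\cG_{d+1,d}$. In the plane the dimension grows from $30$ to $37$. The sectors $00$ and $10$ in (\ref{max}) contain the super Schr\"odinger algebra. On solutions, the two symmetries of \cite{aktt} are therefore subalgebras of a single finite color superalgebra.

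\section{Symmetries of the equations with polynomial potentials}

\begin{theorem}\label{t:poly}
Let $d\ge1$ and let $a_j,f_b,V$ be real polynomials. Assume either that $V$ is bounded below, or that $B$ and all $\nabla f_b$ are constant. The following are equivalent:

{\em i)} $\Omega$ has the graded symmetry, realized by operators of any order;

{\em ii)} $\cS$ contains a copy of $sp(2d)$ which generates an infinite-dimensional associative algebra;

{\em iii)} the potentials are quadratic.
\end{theorem}

The assumption is automatic when $V=0$, as in \cite{aktt}, and when $a=f=0$, as in \cite{ryan}. The idea of the proof is that {\em ii}) forces all trajectories of a classical system to be algebraic functions of time.

\begin{proof}
Theorem \ref{t:ex} gives {\em iii})$\Rightarrow${\em i}). Under {\em i}) the image in $\cS$ of the root vector $p_{+1}^2\in sp(2d)$ is not nilpotent. Since $sp(2d)$ is simple and root vectors are nilpotent in its finite-dimensional representations, {\em ii}) follows. We now assume that {\em ii}) holds and {\em iii}) fails.

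\medskip
{\em Step 1: the leading part of $h$.} Choose a polynomial gauge with $\deg a\le\deg B+1$, where $\deg0=-\infty$. Set
\[
k=\max(\deg W,\;2\deg B+2).
\]
Let $W^0,a^0,B^0,M^0$ be the homogeneous parts of $W,a,B,M$ of degrees $k$, $\frac k2$, $\frac k2-1$, $\frac k2-1$. A part of non-integer degree is zero.

If $V$ is bounded below, then $W\geq\sum f_b^2-{\rm const}$. Hence $2\deg f_b\le\deg W$ for non-constant $f_b$, so $k\le2$ would imply {\em iii}). Also $W^0\geq0$. If instead $B$ and $\nabla f_b$ are constant, then $k=\deg V\geq3$ and $B^0=0$. In both cases
\begin{equation}\label{top}
k\geq3,\qquad\deg M\le\tfrac k2-1,\qquad(B^0,W^0)\ne0,\qquad\text{and}\quad W^0\geq0\ \text{ or }\ B^0=0 .
\end{equation}

Give $x_j$ weight $2$ and $\partial_j$ weight $k$. An operator $A\in\Mat_n(\cW_d)$ of weight $w$ has a leading symbol $A^0\in\Mat_n(\C[x,\xi])$, obtained from its terms of weight $w$ by $\partial_j\mapsto\ii\xi_j$. The scalar part of $h$ has weight $2k$ and leading symbol $h^0=|\xi-a^0|^2+W^0$. Each contraction of $\partial_j$ with $x_j$ lowers the weight by $k+2$, and $M$ has weight at most $k-2$. Hence $\ii[h,A]$ has weight at most $w+k-2$, and its part of that weight has the symbol
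\[
\widetilde\delta A^0=\delta A^0+\ii[M^0,A^0],\qquad
\delta=\sum_j\big(\partial_{\xi_j}h^0\,\partial_{x_j}-\partial_{x_j}h^0\,\partial_{\xi_j}\big).
\]
The derivation $\widetilde\delta$ commutes with Hermitian conjugation (with $x,\xi$ real), because $h^0$ is real and $M^0$ is Hermitian. It also satisfies $\tr\widetilde\delta E=\delta\,\tr E$.

Identify $\cS$ with its image under Lemma \ref{l:poly}. For $A\in\cS$ the weights of $({\rm ad}\,h)^mA$ are bounded. Since $k>2$, we conclude that $\widetilde\delta^{\,m}A^0=0$ for large $m$.

\medskip
{\em Step 2: growth.} Let $I$ be the kernel of the map from the enveloping algebra of $sp(2d)$ to $\cS$. It has infinite codimension. So the zero set of ${\rm gr}\,I$ is a closed invariant cone in $sp(2d)^*\cong sp(2d)$ different from $\{0\}$. Such a cone contains the orbit of a highest root vector, which has dimension $2d$ \cite{cm}. By the dimension theorem for Hilbert functions, the products of at most $m$ generators span a subspace of $\cS$ of dimension at least $cm^{2d}$, with $c>0$. (This is the standard lower bound for the Gelfand--Kirillov dimension \cite{bk}.) These products have weight $O(m)$.

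Let ${\cal E}$ be the span of the leading symbols of the elements of $\cS$. Its part of weight at most $w$ has the same dimension as that of $\cS$. For large $w$ this dimension is therefore at least $c'w^{2d}$, with $c'>0$.

\medskip
{\em Step 3: passage to scalars.} Let ${\cal P}\subset\C[x,\xi]$ be the subalgebra of polynomials killed by a power of $\delta$. Choose $E_1,\dots,E_e\in{\cal E}$ with the same span as ${\cal E}$ over the field $\C(x,\xi)$. By Step 1 and the Leibniz rule, the linear map
\[
E\mapsto(\tr E_1^\dagger E,\dots,\tr E_e^\dagger E)
\]
sends ${\cal E}$ to ${\cal P}^e$. It raises weights by a bounded amount. It is injective: if all these traces vanish, then $\tr E^\dagger E=0$, so $E$ vanishes at every real point.

Hence ${\cal P}$ contains at least $c''w^{2d}$ independent polynomials of degree at most $w$, for large $w$ and some $c''>0$. Fix a monomial order. A hyperplane contains only $O(w^{2d-1})$ exponents of degree at most $w$, so the leading exponents of the elements of ${\cal P}$ span $\R^{2d}$. Polynomials with linearly independent leading exponents are algebraically independent. Thus ${\cal P}$ has transcendence degree $2d$.

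\medskip
{\em Step 4: trajectories.} Each $x_j$ now satisfies a relation $\sum_lr_lx_j^l=0$ with $r_l\in{\cal P}$ not all zero. The flow of $\frac12\delta$ is the system
\[
\ddot x=B^0(x)\dot x-\tfrac12\nabla W^0(x),\qquad \dot x=\xi-a^0 .
\]
Along a trajectory each $r_l$ is a polynomial in the time $s$, of degree bounded independently of the trajectory. So there is a $q$ such that, for a dense set of real initial data, each $x_j(s)$ satisfies $F(s,x_j(s))=0$ for a non-zero polynomial $F$ of degree at most $q$. Normalizing $F$ to have norm one and passing to a limit extends this to all real initial data. In view of (\ref{top}), this contradicts Lemma \ref{l:traj} of Appendix {\bf B}.
\end{proof}

Some assumption is needed when the couplings are combined. In (\ref{oned}) take $f=x^3$ and add $V=-f^2$. Then $h=-\partial_x^2-3\kappa x^2$ is a direct sum of two quadratic Hamiltonians. Evolving $\partial_x$ and $-\frac12x$ in each summand and taking $\theta=1$ gives the graded symmetry by Lemma \ref{l:lift}.

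Polynomiality is needed in every dimension. Take $a=f=0$ and $V=-u(x_1)$, where $u$ solves the Painlev\'e I equation $u''+3u^2=4x_1$. The operators
\[
\Lambda=\partial_1^2+u,\qquad Z=\partial_1^3+\tfrac32u\partial_1+\tfrac34u'
\]
satisfy the well-known relation $[Z,\Lambda]=\frac14(u'''+6uu')=1$; see \cite{fn,msw}. Put $p_{+1}=\Lambda$ and $p_{-1}=\frac12(Z+t)$, keep the free $p_{\pm j}$ for $j\ge2$, and let $\theta_j=\sigma_j$. These operators lie in $\cS$, and Lemma \ref{l:lift} gives a faithful strict realization of $\cG_{d,d}$.

\section{Symmetries of the $(1+1)$-dimensional equation with an arbitrary prepotential}

We consider (\ref{oned}) with $f$ smooth on an interval, and write $\partial=\partial_x$. Put $b_\pm=\partial\pm f$ and $u=f'-f^2$. Then
\[
\cD^2=\diag(\Lambda_1,\Lambda_2),\qquad\Lambda_1=b_-b_+=\partial^2+u,\qquad\Lambda_2=b_+b_- .
\]
We need the operator
\begin{equation}\label{miura}
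{\cal R}=\partial^3+4u\partial+2u'=(\partial-2f)\,\partial\,(\partial+2f).
\end{equation}
The recursion ${\cal L}_0=\frac12$, ${\cal L}_{l+1}'={\cal R}{\cal L}_l$ is solved by differential polynomials in $u$, taken without constant term for $l\ge1$ \cite{gd}. The first ones are ${\cal L}_1=u$ and ${\cal L}_2=u''+3u^2$. The Painlev\'e II hierarchy consists of the equations
\begin{equation}\label{pii}
(\partial+2f)\Big(x+\sum_{l=0}^mc_l\,{\cal L}_l\Big)={\rm const},\qquad m\geq0,\quad c_l\in\C .
\end{equation}

\begin{theorem}\label{t:pain}
The following are equivalent:

{\em i)} $\Omega$ has the graded symmetry, with the generator $H$ of (\ref{gens}) equal to $\partial_t$ modulo null operators;

{\em ii)} $f$ solves one of the equations (\ref{pii});

{\em iii)} there are a constant $\nu$ and an off-diagonal $2\times2$ differential operator $Y$ such that
\begin{equation}\label{wigner}
[\cD,Y]=1+2\nu\kappa .
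\end{equation}
When they hold, $\cG_{1,1}$ has a faithful strict realization with $Q_+=\gamma_+\partial_t-\gamma_-$ and $H=\partial_t$.
\end{theorem}

\begin{proof}
We use two facts about a monic ordinary differential operator. It is not a zero divisor, and an operator which vanishes on its kernel is a left multiple of it. Let $\psi=\exp(-\int f)$, which spans $\ker b_+\subset\ker\Lambda_1$. The proof passes through the following condition:
\begin{equation}\label{star}
\text{there is a differential operator $E_1$ with }\ [\Lambda_1,E_1]=2\Lambda_1\ \text{ and }\ E_1\psi\in\C\psi .
\end{equation}

\medskip
{\em i}) $\Rightarrow$ (\ref{star}). Under Lemma \ref{l:red}, $\partial_t$ corresponds to $h=-\cD^2$. Let $E_1,E_2$ be the diagonal entries of the element of $\cS$ corresponding to $-2D$, at a fixed time. The relation $[D,H]=H$ gives $[\Lambda_i,E_i]=2\Lambda_i$. In particular $E_1$ preserves the plane $\ker\Lambda_1$.

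Suppose $E_1\psi\notin\C\psi$. It suffices to find an operator $z$ which commutes with $\Lambda_1$ and has $z\psi\notin\C\psi$, since we may then subtract a multiple of $z$ from $E_1$. The operator $R=b_+E_1-E_2b_+$ satisfies $R\Lambda_1=\Lambda_2R$. So $y=b_-R$ commutes with $\Lambda_1$, and $y\psi=\Lambda_1E_1\psi=0$. Write $yE_1\psi=\beta\psi+\gamma E_1\psi$. The operators $[E_1,y]$ and $[E_1,[E_1,y]]$ also commute with $\Lambda_1$. There are three cases.
\begin{itemize}
\item If $\gamma\ne0$, take $z=[E_1,y]$. Modulo $\C\psi$ we have $z\psi=-\gamma E_1\psi$.
\item If $\gamma=0\neq\beta$, take $z=[E_1,[E_1,y]]$. Modulo $\C\psi$ we have $z\psi=-2\beta E_1\psi$.
\item If $\beta=\gamma=0$, then $y=z\Lambda_1$ for some $z$ commuting with $\Lambda_1$. From $b_-R=b_-b_+z$ we get $R=b_+z$. Hence $b_+z\psi=b_+E_1\psi\ne0$.
\end{itemize}

(\ref{star}) $\Leftrightarrow$ {\em ii}). Every operator is uniquely a finite sum $E_1=\sum_l(\alpha_l\partial+\beta_l)\Lambda_1^l$. For functions $\alpha,\beta$ we have
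\[
[\Lambda_1,\alpha\partial+\beta]=(\alpha''+2\beta')\partial+2\alpha'\Lambda_1+\beta''-2u\alpha'-u'\alpha .
\]
So $[\Lambda_1,E_1]=2\Lambda_1$ is equivalent to
\[
\beta_l'=-\tfrac12\alpha_l'',\qquad4(\alpha_l'-\delta_{l0})={\cal R}\alpha_{l+1}\quad(l\geq0),\qquad{\cal R}\alpha_0=0 .
\]
Solving the middle equations downwards from the top index gives $\alpha_0=x+\sum c_l{\cal L}_l$, with arbitrary constants $c_l$. Moreover
\[
E_1\psi=(\beta_0-f\alpha_0)\psi=\big({\rm const}-\tfrac12(\partial+2f)\alpha_0\big)\psi .
\]
The condition $E_1\psi\in\C\psi$ is therefore (\ref{pii}). By (\ref{miura}) it implies the remaining equation ${\cal R}\alpha_0=0$.

\medskip
(\ref{star}) $\Rightarrow$ {\em iii}). The operator $b_+(E_1-1)$ kills $\psi$, so it equals $E_2b_+$ for some $E_2$. Then
\[
(b_-E_2-E_1b_-)b_+=[\Lambda_1,E_1]-\Lambda_1=b_-b_+ .
\]
Hence $E=\diag(E_1,E_2)$ satisfies $[\cD,E]=\cD$. In particular $E_2$ preserves $\ker b_-=\C\psi^{-1}$. After adding a constant to $E$, we have $E_1\psi=\nu\psi$ and $E_2\psi^{-1}=-\nu\psi^{-1}$. So $E-\nu\kappa=Y\cD$ with $Y$ off-diagonal. From $\cD Y\cD=(E+1+\nu\kappa)\cD$ we get $\cD Y=E+1+\nu\kappa$, and (\ref{wigner}) follows.

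\medskip
{\em iii}) $\Rightarrow$ {\em i}). The matrix $\kappa$ anticommutes with $\cD$ and $Y$, so (\ref{wigner}) is Wigner's deformed Heisenberg algebra \cite{wig}. In particular $[\cD^2,Y]=2\cD$. The operators
\[
\pi_+=\cD,\qquad\pi_-=t\cD-\tfrac12Y,\qquad\vartheta=1+2\nu\kappa
\]
thus commute with $L=\partial_t+\cD^2$. With $\omega_{\epsilon\eta}=[p_\epsilon,p_\eta]$ they satisfy $[\pi_\epsilon,\pi_\eta]=\omega_{\epsilon\eta}\vartheta$ and $\{\vartheta,\pi_\epsilon\}=2\pi_\epsilon$. Consequently
\[
[\{\pi_\epsilon,\pi_\eta\},\pi_\zeta]=2\omega_{\eta\zeta}\pi_\epsilon+2\omega_{\epsilon\zeta}\pi_\eta,\qquad[\{\pi_\epsilon,\pi_\eta\},\vartheta]=0 .
\]
Comparison with (\ref{rel}) shows that
\[
p_\pm\mapsto\pi_\pm,\qquad\theta p_\pm\mapsto\pi_\pm,\qquad\theta\mapsto\vartheta,\qquad\{p_\epsilon,p_\eta\}\mapsto\{\pi_\epsilon,\pi_\eta\}
\]
represents $\g_{1,1}$ in $\cS$, and $\pi_+$ is not nilpotent.

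Since $\vartheta\ne0$, these relations force all the images to be non-zero. Within each of the two subspaces of Lemma \ref{l:lift} they have distinct eigenvalues under ${\rm ad}\{\pi_+,\pi_-\}$. The lifted realization is therefore faithful. Finally $Q_+=G_1-\cD^-=\gamma_+\partial_t-\gamma_-$, so $H=\partial_t$.
\end{proof}

For $m=0$ we obtain, up to a translation, $f=g/x$, with $Y=\left(\begin{smallmatrix}0&x\\x&0\end{smallmatrix}\right)$ and $\nu=-g$. This includes the free equation and the conformal potential of \cite{mft}. For $m=1$, $c_0=0$, $c_1=-2$ we obtain the second Painlev\'e equation $f''=2f^3+xf+\nu$. In this case
\[
Y=\mat{0}{Y_+}{Y_-}{0},\qquad Y_\pm=-4\partial^2\pm4f\partial\pm2f'+2f^2+x .
\]

\section{Conclusions}

The $\ZZ$-graded symmetry found in \cite{aktt} is shared by all L\'evy-Leblond equations with quadratic potentials, in all dimensions. Among the polynomial potentials of Theorem \ref{t:poly} it characterizes the quadratic ones, even when operators of arbitrary order are admitted. For the $(1+1)$-dimensional operator (\ref{oned}) with $H=\partial_t$ it characterizes the Painlev\'e II hierarchy.

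Three cases remain unclassified. The first is that of non-polynomial potentials for $d\geq2$, where any answer must include the Painlev\'e I example of Section {\bf 6}. The second is that of non-polynomial potentials for $d=1$ when $V\neq0$ or $H\neq\partial_t$. The third is that of a polynomial $V$ unbounded below, combined with a non-constant $B$ or $\nabla f_b$.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: On the color superalgebras $\g_{N,d}$}

For elements $y,z$ of an associative algebra, with assigned degrees $\alpha,\beta\in\ZZ$, the color bracket is
\[
yz-(-1)^{\alpha_1\beta_1+\alpha_2\beta_2}zy .
\]
It has degree $\alpha+\beta$. If four subspaces are closed under it, their formal direct sum is a color Lie superalgebra, because the graded Jacobi identities follow from associativity \cite{rw}.

With $\omega_{\mu\nu}=[p_\mu,p_\nu]$, the sectors (\ref{sectors}) satisfy
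\begin{equation}\label{rel}
\begin{gathered}
{}[p_\mu,\theta_ap_\nu]=\omega_{\mu\nu}\theta_a,\qquad\{p_\mu,\theta_a\}=2\theta_ap_\mu,\qquad\{\theta_ap_\mu,\theta_b\}=2\delta_{ab}p_\mu,\\
\{\theta_ap_\mu,\theta_bp_\nu\}=\delta_{ab}\{p_\mu,p_\nu\}+\tfrac12\omega_{\mu\nu}[\theta_a,\theta_b].
\end{gathered}
\end{equation}
The brackets $\{p_\mu,p_\nu\}$ and $[\theta_a,\theta_b]$ span $\g_{00}=sp(2d)\oplus so(N)$, which acts on the indices in the defining representations. For example, $[\{p_\mu,p_\nu\},p_\tau]=2\omega_{\nu\tau}p_\mu+2\omega_{\mu\tau}p_\nu$. So $\g_{N,d}$ is closed. As an abstract algebra it is the orthosymplectic color superalgebra known from parastatistics \cite{para}. We have
\[
\dim\cG_{N,d}=d(2d+1)+\tfrac12N(N+1)+2d(N+1)+5,
\]
which equals $13,30,56$ for $N=d=1,2,3$.

Denote the extra generators in (\ref{max}) by $1^{00},p_\mu^{00},1^{01},\theta_a^{10}$, the superscript being the degree. Apart from the action of $\g_{00}$, their non-zero brackets are
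\begin{gather*}
[p_\mu^{00},p_\nu]=\omega_{\mu\nu}1^{01},\qquad[p^{00}_\mu,\theta_ap_\nu]=\omega_{\mu\nu}\theta_a^{10},\qquad\{1^{01},p_\mu\}=2p_\mu^{00},\\
\{1^{01},\theta_a\}=2\theta_a^{10},\qquad\{\theta_a^{10},\theta_bp_\mu\}=2\delta_{ab}p_\mu^{00},\qquad\{\theta_a^{10},\theta_b\}=2\delta_{ab}1^{01},\\
[p_\mu^{00},p_\nu^{00}]=\omega_{\mu\nu}1^{00},\qquad\{1^{01},1^{01}\}=2\cdot1^{00},\qquad\{\theta_a^{10},\theta_b^{10}\}=2\delta_{ab}1^{00}.
\end{gather*}

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: On algebraic trajectories}

Let $W$ be a real polynomial on $\R^d$, and $B$ an antisymmetric matrix of real polynomials. Call the pair $(B,W)$ {\em $q$-algebraic} if each coordinate of each real solution of
\begin{equation}\label{newton}
\ddot x=B(x)\dot x-\tfrac12\nabla W(x)
\end{equation}
satisfies $F(s,x_j(s))=0$ for some non-zero polynomial $F$ of degree at most $q$. The property passes to coefficientwise limits of pairs of bounded degree. Indeed, we can normalize $F$ to have norm one, extract a convergent subsequence, and use the continuous dependence of solutions.

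\begin{lemma}\label{l:traj}
Let $W$ and $B$ be homogeneous of degrees $k$ and $\frac k2-1$, and not both zero. Suppose that either {\em a)} $B=0$ and $k\geq3$, or {\em b)} $W\geq0$ and $k\geq2$. Then $(B,W)$ is not $q$-algebraic for any $q$.
\end{lemma}

\begin{proof}
a) Let $c$ maximize $|W|$ on the unit sphere, and put $w=W(c)\ne0$. Then $\nabla W(c)=kwc$. So (\ref{newton}) has a solution $x=y(s)c$ with $y(0)=0$ and
\[
\dot y^2=1-wy^k .
\]
Suppose that $y$ is algebraic. This equation then holds for a Puiseux expansion of $y$ at $s=\infty$. If $y\sim Cs^\beta$ with $\beta>0$, we get $2\beta-2=k\beta$, which is impossible. Otherwise $y-y_\infty\sim Cs^\beta$ with $\beta<0$. Then $\dot y\to0$, so $y_\infty$ is a root of $1-wy^k$. This root is simple, so $2\beta-2=\beta$, which is again impossible.

b) Suppose that there are $q$-algebraic pairs satisfying b). Among them, with $k$ allowed to vary, choose one for which the space $\Pi\subset\R^d$ of translations preserving $B$ and $W$ has maximal dimension.

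We claim that $W>0$ outside $\Pi$. Suppose $W(x_0)=0$ with $x_0\notin\Pi$. Let
\[
k'=\min({\rm ord}_{x_0}W,\;2\,{\rm ord}_{x_0}B+2).
\]
This is finite, and $k'\geq2$ because $W\geq0$. The pairs
\[
B_\varepsilon(x)=\varepsilon^{1-k'/2}B(x_0+\varepsilon x),\qquad W_\varepsilon(x)=\varepsilon^{-k'}W(x_0+\varepsilon x)
\]
are $q$-algebraic, since their solutions are those of (\ref{newton}) up to a translation and rescalings of $x$ and $s$. As $\varepsilon\to0^+$ they tend to a non-zero $q$-algebraic pair which satisfies b) with degree $k'$ and is invariant under $\Pi$. Euler's identity gives $(x_0+\varepsilon x)\cdot\nabla W_\varepsilon=\varepsilon kW_\varepsilon$, and similarly for $B_\varepsilon$. So the limit is also invariant under translations along $x_0$. This contradicts maximality and proves the claim.

The flow of (\ref{newton}) descends to the space of $(x,v)\in(\R^d/\Pi)\times\R^d$, with $v=\dot x$. It preserves Lebesgue measure and the energy $|v|^2+W$, whose sublevel sets are compact by the claim. Along a trajectory the linear coordinates of this space are bounded algebraic functions of $s$. Every trajectory therefore converges as $s\to\infty$, necessarily to an equilibrium.

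By Poincar\'e recurrence, almost every point equals the limit of its own trajectory. So the vector field vanishes identically, that is, $v\in\Pi$ and $B(x)v=\frac12\nabla W(x)$ for all $x$ and $v$. This forces $W=0$ and $B=0$, a contradiction.
\end{proof}

\end{document}
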